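# Optimal degree bounds for reduced forms and proto-Galois groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aparicio-Monforte, Compoint and Weil proved that a linear differential system is in reduced form if and only if its semi-invariants in all tensor constructions are constant. We show that, apart from first-order scalar conditions, it suffices to test the submodules of the single construction $\operatorname{End}(M)^{\otimes 3}$, whatever the order and the Galois group. The exponent 3 is optimal. We also show that every algebraic subgroup of $GL_n$ has a proto-Galois group defined by equations of degree $\max(6,n-1)$. This is optimal for every $n\ge2$. The best previous general bound was $(4n)^{3n^2}$.

## 1. Results

Let $k$ be a differential field of characteristic zero with algebraically closed field of constants $C\ne k$. For $A\in \mathrm{Mat}_n(k)$, let $M=(k^n,\partial-A)$ be the differential module of the system $[A]:y'=Ay$. The system is in *reduced form* if $A\in\mathfrak g\otimes\bar k$, where $\mathfrak g$ is the Lie algebra of its Galois group in some basis of solutions.

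A differential submodule of a tensor construction on $M$ is *constant* if it has a basis of vectors with coordinates in $C$. An *invariant* is a horizontal vector of a construction. It is *constant* if its coordinates lie in $C$.

### Previous results

Aparicio-Monforte, Compoint and Weil [ACW] proved that $[A]$ is reduced if and only if every rank-one submodule (semi-invariant) of every construction is constant. For reductive Galois groups, invariants suffice. For reductive unimodular groups, the invariants in all the $\operatorname{Sym}^j(M^{\oplus n})$ suffice. Barkatou, Cluzeau, Di Vizio and Weil [BCDW] extended the criterion to submodules of any rank. All these criteria involve infinitely many constructions. For reduction algorithms, see [DW] and its references.

Uniform degree bounds come from Hrushovski's algorithm [Hr]. Following Feng [F], a closed group $H$ with $G\subset H\subset GL_n(C)$ is a *proto-Galois group* of $G$ if the common kernel of the characters of $H^\circ$ lies in $G^\circ$. Hrushovski proved that one can be defined by equations of degree bounded in terms of $n$, and Feng gave a quintuply exponential bound. The best bounds known to me are those of Amzallag, Minchenko and Pogudin [AMP]: $(4n)^{3n^2}$ in general, $6$ for $n=2$, and $360$ for $n=3$.

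For a classical group in its natural representation, Guralnick and Tiep [GT] proved Larsen's conjecture, up to two exceptions: small tensor powers distinguish the group from its finite subgroups. Their work is an input here.

### New results

Let $H_A\subset GL_n(C)$ be the smallest closed subgroup with $A\in\operatorname{Lie}(H_A)\otimes k$. It is connected, and it is determined directly by the entries of $A$: its Lie algebra is the algebra $\operatorname{Lie}(A)$ of [ACW]. Consider two scalar conditions of Kolchin–Ostrowski type.

- **(Mult)** There is no nontrivial homomorphism $\chi:H_A\to\mathbb G_m$ such that $d\chi(A)=f'/f$ for some $f\in k^\times$.
- **(Add)** There is no nontrivial homomorphism $\varphi:H_A\to\mathbb G_a$ such that $d\varphi(A)=f'$ for some $f\in k$.

Both hold automatically if $\operatorname{Lie}(A)$ is perfect, for example semisimple. Put
$$d(n)=\max(6,\,n-1).$$

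**Theorem 1.** *The following are equivalent.*

- (a) *$[A]$ is in reduced form.*
- (b) *Every differential submodule of $\operatorname{End}(M)^{\otimes3}$ is constant, and (Mult) and (Add) hold.*
- (c) *Every differential submodule of $\operatorname{Sym}^{d(n)}(M^{\oplus n})$ is constant, and (Mult) holds.*

*If $M$ is completely reducible, they are also equivalent to:*

- (d) *Every invariant in $\operatorname{End}(M)^{\otimes6}$ is constant, and (Mult) holds.*

*For every $n\ge2$, none of the exponents $3$, $d(n)$, $6$ can be lowered, even for $k=\mathbb C(x)$. Condition (Mult) cannot be replaced by constancy in any finite list of constructions depending only on $n$.*

A submodule $N$ of rank $r$ is constant exactly when the line $\Lambda^rN$ is. So (b) and (c) also give explicit finite lists of constructions in which to test semi-invariants. I do not know whether (Add) can be omitted from (b).

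For a closed subgroup $G\subset GL_n(C)$, let $G^{(d)}$ be the common zero set in $GL_n(C)$ of the forms of degree $d$ in the matrix entries that vanish on $G$.

**Theorem 2.** *Let $d=d(n)$, or let $d=6$ if $G$ is reductive. Then $G^{(d)}$ is a group, $G^\circ$ is normal in $(G^{(d)})^\circ$, and the quotient is a torus. In particular, $G^{(d)}$ is a proto-Galois group of $G$.*

*For every $n\geq2$, some $G\subset GL_n(\mathbb C)$ has no proto-Galois group defined by polynomials of degree less than $d(n)$. The bound $6$ for reductive groups is also optimal.*

The lower bound $n!$ in [AMP] concerns the degree of the group as a variety, so it does not conflict with Theorem 2.

The sharp exponents rely on [GT] and [LS], and hence on the classification of finite simple groups. Section 7 proves without the classification that absolute exponents exist.

## 2. Finite groups of automorphisms of a simple Lie algebra

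Let $G\subset H$ be groups and $W$ an $H$-module. Write "$G\sim H$ on $W$" if every $G$-stable subspace of $W$ is $H$-stable. This property passes to $H$-subquotients of $W$.

**Lemma 3.** *If $W$ is semisimple over $G$, then $G\sim H$ on $W$ if and only if $\operatorname{End}_GW=\operatorname{End}_HW$.*

*Proof.* The algebra $\operatorname{End}_GW$ is a product of matrix algebras, so it is spanned by idempotents. Every $G$-stable subspace is the image of such an idempotent. An idempotent commutes with $H$ exactly when its image and kernel are $H$-stable. ∎

**Proposition 4.** *Let $\mathfrak s$ be a simple Lie algebra over $C$ and $\Gamma\subset\operatorname{Aut}(\mathfrak s)$ a finite group. Then some $\Gamma$-stable subspace of $\mathfrak s^{\otimes3}$ is not $\mathfrak s$-stable.*

We use three published results over $\mathbb C$. For $F\subset GL(Y)$ put $M_{2j}(F)=\dim\operatorname{End}_F(Y^{\otimes j})$, and let $m=\dim Y$.

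**(GT1)** [GT, Theorems 1.4 and 2.12] If $\mathcal G=SL(Y)$ with $m\ge3$, or $\mathcal G=Sp_4$, then no finite $F\subset\mathcal G$ satisfies $M_{2j}(F)=M_{2j}(\mathcal G)$ for all $j\le4$.

**(GT2)** [GT, Proposition 1.2, Theorem 1.6, Table I] Let $\mathcal G=Sp(Y)$ or $O(Y)$ with $m\ge5$, and let $F\subset\mathcal G$ be finite with $M_6(F)=M_6(\mathcal G)$. Then one of the following holds.

- We have $m=2^a$, and $F$ has a normal extraspecial subgroup of order $2^{1+2a}$ with quotient contained in $O^\pm_{2a}(2)$.
- The group $F/(F\cap\{\pm1\})$ is almost simple, with socle $T$ as in the first two columns below.

| $\mathcal G$ | $T$ | $W$ | $\dim W$ | $p$ |
|---|---|---|---|---|
| $Sp_6$ | $U_3(3)$, $J_2$ | $\operatorname{Sym}^6Y$ | $\binom{11}6$ | 11 |
| $Sp_{10}$ | $U_5(2)$ | $\operatorname{Sym}^6Y$ | $\binom{15}6$ | 13 |
| $Sp_{12}$ | $G_2(4)$ | $\operatorname{Sym}^6Y$ | $\binom{17}6$ | 17 |
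| $O_8$ | $\mathrm{Alt}_9$, $\Omega_8^+(2)$ | $V(3\theta)$ | $1925$ | 11 |
| $O_{23}$ | $Co_2$ | $\Lambda^6Y$ | $\binom{23}6$ | 19 |
| $O_{24}$ | $Co_1$ | $\Lambda^6Y$ | $\binom{24}6$ | 19 |
| $O_{52}$ | $F_4(2)$ | $\Lambda^6Y$ | $\binom{52}6$ | 47 |

The last three columns are added for use below. Here $\theta$ is the highest root and $V(\lambda)$ is the irreducible module of highest weight $\lambda$. In each row, $W$ is an irreducible constituent of $\operatorname{Lie}(\mathcal G)^{\otimes3}$, and the prime $p$ divides $\dim W$ but not $|\operatorname{Aut}T|$.

**(LS)** ([LS], tabulated at the start of [Li].) Every nonabelian finite simple subgroup of a complex adjoint exceptional group is among:

- $\mathrm{Alt}_5,\dots,\mathrm{Alt}_{10}$, $M_{11}$, $M_{12}$, $J_2$;
- $L_2(q)$ for $q=7,8,11,13,16,17,19,25,27,29,31,32,37,41,49,61$;
- $L_3(3)$, $L_3(4)$, $L_3(5)$, $U_3(3)$, $U_3(8)$, $U_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $G_2(3)$, ${}^3D_4(2)$, ${}^2F_4(2)'$, ${}^2B_2(8)$.

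In this list, $13$ divides $|\operatorname{Aut}T|$ only for $L_2(13)$, $L_2(25)$, $L_2(27)$, $L_3(3)$ and the last four groups. In those cases all prime divisors of $|\operatorname{Aut}T|$ lie in $\{2,3,5,7,13\}$.

*Proof of Proposition 4.* Put $X=\Gamma\cdot\operatorname{Aut}(\mathfrak s)^\circ$, and suppose that $\Gamma\sim X$ on $\mathfrak s^{\otimes3}$. By Lemma 3 this is an equality of dimensions of commutants. The data are defined over a countable algebraically closed field, so we may assume $C=\mathbb C$.

Call an $X$-module $W$ *good* if $W^\Gamma=W^X$. Sums and summands of good modules are good. The Killing form makes $\mathfrak s$ self-dual, and the dual of the bracket embeds $\mathfrak s$ in $\mathfrak s^{\otimes2}$. Hence $\mathfrak s^{\otimes j}$ is good for all $j\le6$. We record two further consequences.

**(i)** *The dimension of any irreducible $\mathfrak s$-constituent $W$ of $\mathfrak s^{\otimes3}$ divides $|\Gamma|$.*

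Indeed, $W$ occurs in an irreducible $X$-submodule $W'$. By Clifford's theorem, $\dim W$ divides $\dim W'$. Since $W'$ is irreducible over $\Gamma$, its dimension divides $|\Gamma|$.

**(ii)** *Every normal subgroup $N\ne1$ of $\Gamma$ is irreducible on $\mathfrak s$. In particular, $N$ is nonabelian.*

The subspace $\operatorname{End}_N(\mathfrak s)\subset\mathfrak s^{\otimes2}$ is $\Gamma$-stable, hence $X$-stable. The kernel of the action of $X$ on it is a normal subgroup containing $N$. As $X^\circ$ is simple and has trivial centralizer in $X$, this kernel contains $X^\circ$. Thus $\operatorname{End}_N(\mathfrak s)=\mathbb C$.

We now go through the types.

*Case 1: $\mathfrak{sl}_2$.* Here $X=PGL_2$, and $\mathfrak s^{\otimes 3}$ has an irreducible constituent of dimension 7. Irreducible representations of finite subgroups of $PGL_2$ have dimension at most 5, a contradiction.

*Case 2: $\mathfrak{sl}(Y)$, $m\ge3$.* Let $\varepsilon$ be the nontrivial character of $\operatorname{Aut}(\mathfrak s)/X^\circ$, and put $\Gamma_0=\Gamma\cap X^\circ$. The traceless part of $xy+yx$ is a nonzero $X^\circ$-equivariant product on $\mathfrak s$. It changes sign under the automorphism $x\mapsto-x^{\mathsf T}$. So $\mathfrak s\otimes\varepsilon$ is a summand of $\mathfrak s^{\otimes2}$.

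Consequently both $\mathfrak s^{\otimes j}$ and $\mathfrak s^{\otimes j}\otimes\varepsilon$ are good for $1\le j\le4$. Decomposing the $\Gamma_0$-invariants of $\mathfrak s^{\otimes j}$ under $\Gamma/\Gamma_0$, we see that they are all fixed by $X^\circ$. Since $Y\otimes Y^*=\mathbb C\oplus\mathfrak s$, the preimage $F$ of $\Gamma_0$ in $SL(Y)$ contradicts (GT1).

*Case 3: $\mathfrak{sp}_4$.* The constituents of $Y^{\otimes4}$ have highest weights
$$(4,0),\ (3,1),\ (2,2),\ (2,0),\ (1,1),\ (0,0).$$
All of them occur in $\mathfrak s^{\otimes2}$. So $Y^{\otimes 2j}$ is good for $j\le4$, and the preimage of $\Gamma$ in $Sp_4$ contradicts (GT1).

*Case 4: $\mathfrak{sp}(Y)$ with $m\ge6$, or $\mathfrak{so}(Y)$ with $m\ge7$.* Let $\mathcal G=Sp(Y)$ or $O(Y)$. Its image in $\operatorname{Aut}(\mathfrak s)$ is the whole group, except for $\mathfrak{so}_8$, where it has index 3. Let $\Gamma_1$ and $X_1$ be the intersections of $\Gamma$ and $X$ with this image. Let $F\subset\mathcal G$ be the preimage of $\Gamma_1$.

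Write $Y^{\otimes2}=\mathbb C\oplus\mathfrak s\oplus Q$, where $Q$ is the irreducible module of traceless self-adjoint endomorphisms. The traceless part of $xy+yx$ is a nonzero $\mathcal G$-map $\mathfrak s^{\otimes 2}\to Q$. By self-duality there are embeddings
$$Q\subset\mathfrak s^{\otimes2},\qquad \mathfrak s\subset Q\otimes\mathfrak s.\tag{1}$$

The module $\operatorname{Ind}_{X_1}^XQ$ is irreducible. This needs checking only for $\mathfrak{so}_8$, where the triality conjugates of $Q$ have the distinct highest weights $2\omega_1,2\omega_3,2\omega_4$. By Frobenius reciprocity it occurs in $\mathfrak s^{\otimes2}$. Hence
$$\operatorname{Ind}_{X_1}^X(Q\otimes\mathfrak s^{\otimes j})=(\operatorname{Ind}_{X_1}^XQ)\otimes\mathfrak s^{\otimes j}$$
is good for $j\le4$. Since $X=\Gamma X_1$, this says that $\Gamma_1$ and $X_1$ have the same invariants in $Q\otimes\mathfrak s^{\otimes j}$ for $j\le 4$.

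By (1), each $Q^{\otimes a}\otimes\mathfrak s^{\otimes b}$ with $1\le a+b\le3$ embeds in one of these modules. So every $F$-invariant in $Y^{\otimes6}$ is fixed by $\mathcal G^\circ$. It is then fixed by $\mathcal G$, because $SO_m$ and $O_m$ have the same tensor invariants in degrees below $m$. Thus $M_6(F)=M_6(\mathcal G)$, and (GT2) applies.

Suppose $\mathfrak s=\mathfrak{so}_8$. In all alternatives of (GT2), $|F|$ is prime to 11. Since $[\Gamma:\Gamma_1]\le3$, so is $|\Gamma|$. This contradicts (i) for $V(3\theta)$.

Otherwise $\Gamma=\Gamma_1$. The extraspecial alternative gives a nontrivial abelian normal subgroup of $\Gamma$, contradicting (ii). Each remaining row of the table contradicts (i).

*Case 5: exceptional types.* By (ii), a minimal normal subgroup of $\Gamma$ has the form $T^r$ with $T$ nonabelian simple, and it is irreducible on $\mathfrak s$. So $\mathfrak s$ is a tensor product of $r$ irreducible modules. They have equal dimensions, since $\Gamma$ permutes the factors transitively. None of $14,52,78,133,248$ is a proper power, so $r=1$.

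The centralizer of $T$ consists of scalar automorphisms of $\mathfrak s$, so it is trivial. Hence $\Gamma\subset\operatorname{Aut}T$. Also $T\subset X^\circ$, since $[X:X^\circ]\le2$.

The modules $V(2\theta)$ and $V(3\theta)$ occur in $\mathfrak s^{\otimes3}$. Weyl's formula gives:

| type | dimensions |
|---|---|
| $G_2$ | $\dim V(2\theta)=7\cdot 11$, $\ \dim V(3\theta)=3\cdot7\cdot13$ |
| $F_4$ | $\dim V(3\theta)=12376=56\cdot13\cdot17$ |
| $E_6$ | $\dim V(3\theta)=43758=198\cdot13\cdot17$ |
| $E_7$ | $\dim V(3\theta)=238602=798\cdot13\cdot23$ |
| $E_8$ | $\dim V(3\theta)=1763125=4375\cdot13\cdot31$ |

By (i), $|\operatorname{Aut}T|$ is divisible by 13 and by one of $11,17,23,31$. This contradicts (LS). ∎

## 3. Arbitrary pairs of groups

Put $V=C^n$ and $E=\operatorname{End}V$. The next proof starts from the observation behind Larsen's alternative (see [GT, §1]): the Lie algebra of $G$ is itself a $G$-stable subspace of $E$.

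**Proposition 5.** *Let $G\subset H\subset GL(V)$ be closed subgroups with Lie algebras $\mathfrak g\subset\mathfrak h$. If $G\sim H$ on $E^{\otimes3}$, then $[H^\circ,H^\circ]\subset G^\circ$.*

*Proof.* The map $x\mapsto x\otimes1\otimes1$ embeds $E$ in $E^{\otimes3}$, so $G\sim H$ on $E$. Hence $\mathfrak g$ is an $H$-stable ideal of $\mathfrak h$. Put $\mathfrak q=\mathfrak h/\mathfrak g$. We must show that $\mathfrak q$ is abelian. Passing to subquotients, we have $G\sim H$ on $\mathfrak q$ and on $\mathfrak q^{\otimes3}$.

Since $[\mathfrak g,\mathfrak h]\subset\mathfrak g$, the group $G$ acts on $\mathfrak q$ through the finite group $G/G^\circ$. So $\mathfrak q$ is semisimple as a module over $G$, hence over $H$, and hence over $H^\circ$ by Clifford's theorem. Thus $\mathfrak q$ is a reductive Lie algebra.

Suppose $\mathfrak q$ has a simple ideal $\mathfrak s$. Let $\Gamma\subset\operatorname{Aut}(\mathfrak s)$ be the image of the stabilizer of $\mathfrak s$ in $G$. It is finite. Let $W\subset\mathfrak s^{\otimes3}$ be any $\Gamma$-stable subspace. Then $\widetilde W=\sum_{g\in G}gW$ is $G$-stable, hence $\mathfrak q$-stable.

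The subspaces $\mathfrak s_i^{\otimes3}$, for the distinct simple ideals $\mathfrak s_i$ of $\mathfrak q$, are linearly independent and permuted by $G$. Therefore $\widetilde W\cap\mathfrak s^{\otimes3}=W$, and $W$ is $\mathfrak s$-stable. This contradicts Proposition 4. ∎

## 4. The upper bound in Theorem 2

Forms of degree $d$ in $h$ are linear forms in $h^{\otimes d}$. So
$$G^{(d)}=\{h\in GL(V): h^{\otimes d}\in\operatorname{span}(g^{\otimes d}:g\in G)\}.$$
The span is a finite-dimensional unital algebra, so $H:=G^{(d)}$ is a closed group containing $G$. Multiplying by powers of the matrix entries, we also obtain:

$(*)$ Every form of degree at most $d$ that vanishes on $G$ vanishes on $H$.

By Mostow's theorem [M], $G=R\rtimes L$, where $R$ is the unipotent radical and $L$ is reductive, possibly disconnected. Choose a $G$-composition series of $V$ and split it $L$-equivariantly:
$$V=V_1\oplus\dots\oplus V_s,\qquad n_i=\dim V_i.$$
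Then $G$ is block upper triangular, $L$ is block diagonal and irreducible on each $V_i$, and elements of $R$ have identity diagonal blocks. By $(*)$, $H$ is block upper triangular too.

Let $\pi(h)$ be the block diagonal part of $h=(h_{ij})$. The map $\pi$ is linear in $h$, and it is a homomorphism on $H$. Put $u(h)=h\,\pi(h)^{-1}$. For $g=rl$ with $r\in R$ and $l\in L$, we have $\pi(g)=l$ and $u(g)=r$.

**Step 1: the kernel of $\pi|_H$ is $R$.**

If $G$ is reductive, then $G$ is block diagonal. So is $H$ by $(*)$, and the claim follows.

Otherwise we use $d\ge n-1$. For $i<j$, the $(i,j)$ block of the nilpotent matrix $\log u(h)$ is
$$\sum_{i=i_0<i_1<\dots<i_e=j}\frac{(-1)^{e-1}}{e}\,\bigl(h_{i_0i_1}h_{i_1i_1}^{-1}\bigr)\cdots\bigl(h_{i_{e-1}i_e}h_{i_ei_e}^{-1}\bigr).$$
In each term, every inverse $h_{aa}^{-1}$ occurs at most once, and $h_{11}^{-1}$ does not occur. Put $\delta(h)=\prod_{a\ge2}\det h_{aa}$. The entries of $\det(h_{aa})\,h_{ba}h_{aa}^{-1}$ are forms of degree $n_a$. Hence the entries of $\delta(h)\log u(h)$ are forms of degree $n-n_1\le n-1$.

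Let $\lambda$ be any linear form on $E$ vanishing on $\operatorname{Lie}R$. The form $\lambda(\delta(h)\log u(h))$ vanishes on $G$, hence on $H$ by $(*)$. So $\log u(h)\in\operatorname{Lie}R$, and $u(h)\in R$, for all $h\in H$. If $\pi(h)=1$, this gives $h\in R$.

**Step 2: the reductive quotient.**

Put $L_1=\pi(H)\supset L$. The module $V=\bigoplus V_i$ is faithful and semisimple over $L_1$, so $L_1$ is reductive.

If a form $f$ of degree 6 vanishes on $L$, then $f\circ\pi$ vanishes on $G$, hence on $H$. Thus $L_1\subset L^{(6)}$, and so $L$ and $L_1$ have the same commutant on $V^{\otimes6}$. As $GL(V)$-modules,
$$\operatorname{End}(V^{\otimes6})\cong E^{\otimes6}\cong\operatorname{End}(E^{\otimes3}).\tag{2}$$
By Lemma 3, $L\sim L_1$ on $E^{\otimes3}$. Proposition 5 gives $[L_1^\circ,L_1^\circ]\subset L^\circ$. Hence $L^\circ$ is normal in $L_1^\circ$, and the quotient is a torus.

By Step 1, $H^\circ/R\cong L_1^\circ$, and this isomorphism carries $G^\circ/R$ onto $L^\circ$. So $G^\circ$ is normal in $H^\circ$, and $H^\circ/G^\circ$ is a torus. ∎

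## 5. The equivalences in Theorem 1

Write $H=H_A$. By [PS, Proposition 1.31 and its proof], there are a Picard–Vessiot field $K$ and a fundamental matrix $U\in H(K)$. The Galois group $G=\{U^{-1}\sigma(U)\}$ is then a subgroup of $H$.

The system is reduced if and only if $G=H$. Indeed, if it is reduced, the minimality of $H$ gives $\dim H\le\dim G$, and $H$ is connected. The converse is clear.

The following is the dictionary of [ACW] and [BCDW], applied to one construction at a time.

**Lemma 6.** *Let $\rho:GL(V)\to GL(W)$ be a construction, and let $W_k=(W\otimes k,\partial-d\rho(A))$. All differential submodules of $W_k$ are constant if and only if $G\sim H$ on $W$. All invariants in $W_k$ are constant if and only if $W^G=W^H$.*

*Proof.* Differential submodules $N$ correspond bijectively to $G$-stable subspaces $S\subset W$, through $N\otimes K=\rho(U)(S\otimes K)$; see [PS, Chapter 2]. If $S$ is $H$-stable, then $N=S\otimes k$, because $U\in H(K)$.

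Conversely, let $N=S_1\otimes k$ with $S_1\subset W$. Then $d\rho(A)$ preserves $S_1\otimes k$, so $A$ is a $k$-point of the Lie algebra of the stabilizer of $S_1$. By minimality, $H$ stabilizes $S_1$. Hence $S=S_1$ is $H$-stable.

The invariants are the vectors $\rho(U)w$ with $w\in W^G$. The same argument, applied to stabilizers of vectors, shows that $\rho(U)w$ is constant exactly when $w\in W^H$. ∎

For a character $\chi$ of $H$, we have $\chi(U)'=d\chi(A)\chi(U)$. By the Galois correspondence, $\chi$ is trivial on $G$ exactly when $\chi(U)\in k$. Since $K$ has no new constants, this holds exactly when $d\chi(A)$ is a logarithmic derivative in $k$. So (Mult) says that no nontrivial homomorphism $H\to\mathbb G_m$ is trivial on $G$. Using $\varphi(U)'=d\varphi(A)$, we see that (Add) says the same for $\mathbb G_a$.

It follows that (a) implies (b), (c) and (d).

**(b) ⇒ (a).** By Lemma 6 and Proposition 5, $G\supset[H,H]$. So $H/G$ is a connected commutative linear algebraic group, hence of the form $\mathbb G_m^a\times\mathbb G_a^b$. The scalar conditions force $a=b=0$.

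**(c) ⇒ (a).** Put $d=d(n)$. Identify $V^{\oplus n}$ with $\mathrm{Mat}_n(C)$, with $GL(V)$ acting by left multiplication. Let $S\subset\operatorname{Sym}^d(V^{\oplus n})$ be spanned by the symmetric tensors $g^{\otimes d}$, for $g\in G$. It is $G$-stable, hence $H$-stable.

Since $S$ contains $1^{\otimes d}$, it contains $h^{\otimes d}$ for all $h\in H$. So $H\subset(G^{(d)})^\circ$. By Theorem 2, $H/G^\circ$ is a torus. Therefore $G$ is normal in $H$ and $H/G$ is a torus, which is trivial by (Mult).

**(d) ⇒ (a).** Here $G$ is reductive. By Lemma 6, (2) and Lemma 3, $G\sim H$ on $E^{\otimes3}$. Since $E\subset E^{\otimes 6}$, we also have $E^G=E^H$, so $G\sim H$ on $V$. Thus $V$ is a faithful semisimple $H$-module, and $H$ is reductive. Then (Add) holds automatically, and (b) applies. ∎

### Reduction up to a torus

The reduction procedure of [ACW] requires a reductive unimodular group and generators of its full ring of invariants. Combining its Nullstellensatz argument with the first step of [Hr] gives the following statement for every system.

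**Corollary 7.** *Let $U$ be any fundamental matrix in a Picard–Vessiot field $K$, with Galois group $G$, and let $d$ be as in Theorem 2. Let $J$ be the space of forms of degree $d$ over $k$ that vanish at $U$. Then $J$ has a zero $P\in GL_n(\bar k)$, and every such zero satisfies*
$$P^{-1}(AP-P')\in\operatorname{Lie}(G^{(d)})\otimes\bar k.$$
*Thus $P$ reduces the system up to the torus $(G^{(d)})^\circ/G^\circ$.*

*Proof.* Since $U$ is an invertible zero of $J$, the Nullstellensatz gives $P$.

Consider the $K$-space of forms of degree $d$ vanishing on $UG$. It is stable under the Galois action on coefficients, so its reduced echelon basis is defined over $k$. It therefore equals $J\otimes K$. Hence the invertible zeros of $J$ over $\bar K$ form the set $U\cdot G^{(d)}(\bar K)$.

Write $P=Uh$. Then $P^{-1}(AP-P')=-h^{-1}h'$. This matrix lies in $\operatorname{Lie}(G^{(d)})\otimes\bar K$ and has entries in $\bar k$. ∎

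## 6. Optimality

Take $k=\mathbb C(x)$, and keep the notation $G\subset H=H_A$.

**Example A ($n\ge2$).** Consider Schwarz's icosahedral equation, with exponent differences $\frac12,\frac13,\frac15$:
$$y''=\Bigl(-\frac3{16x^2}-\frac2{9(x-1)^2}+\frac{611}{3600\,x(x-1)}\Bigr)y.$$
Let $A$ be its companion matrix, extended by a zero block of size $n-2$. Then $G$ is the binary icosahedral group. We have $H=SL_2$, because proper connected subgroups of $SL_2$ are solvable. So the system is completely reducible, is not reduced, and satisfies both scalar conditions.

By Klein's theorem, $G$ has no invariants in $\operatorname{Sym}^i\mathbb C^2$ for $1\le i\le11$. Thus $G$ and $H$ have the same invariants in $V^{\otimes a}\otimes V^{*\otimes b}$ whenever $a+b\le11$. By Lemmas 3 and 6, all invariants in $\operatorname{End}(M)^{\otimes5}$ and all submodules of $\operatorname{End}(M)^{\otimes2}$ are constant. So the exponents in (b) and (d) are optimal.

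The groups $G$ and $H$ also have the same commutant on $\bigoplus_{j\le5}V^{\otimes j}$. By the double commutant theorem they span the same algebra there. Hence every polynomial of degree at most 5 that vanishes on $G$ vanishes on $H$.

**Example B ($n\ge3$).** Let $\tau$ be a nilpotent Jordan block of size $n$, and put
$$A=\sum_{i=1}^{n-2}\frac{\tau^i}{x-i}+\tau^{n-1}.$$
Then $H=\{1+a_1\tau+\dots+a_{n-1}\tau^{n-1}\}$, and we may take
$$U=\exp\Bigl(\sum_{i\le n-2}\log(x-i)\,\tau^i+x\,\tau^{n-1}\Bigr).$$
The logarithms are algebraically independent over $k$. So $G$ is the hypersurface $\varphi=0$ in $H$, where $\varphi(h)$ is the coefficient of $\tau^{n-1}$ in $\log h$.

As a polynomial in the $a_i$, $\varphi$ has degree $n-1$, since it contains the term $\pm a_1^{n-1}/(n-1)$. It is irreducible, being monic and linear in $a_{n-1}$. Hence every polynomial of degree at most $n-2$ that vanishes on $G$ vanishes on $H$.

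**Optimality of $d(n)$.** Use Example A if $n\le7$ and Example B otherwise. In both cases $G\ne H$, the group $H$ is connected with no nontrivial characters, and every polynomial of degree less than $d(n)$ vanishing on $G$ vanishes on $H$.

The stabilizer of a subspace of $\operatorname{Sym}^j(V^{\oplus n})$ is defined by equations of degree $j$. So $G\sim H$ on this module for $j<d(n)$, and the exponent in (c) is optimal.

Any group $H_1\supset G$ defined in degree less than $d(n)$ contains $H$. All characters of $H_1^\circ$ are trivial on $H$, so $H_1$ is not a proto-Galois group of $G$. The same argument with Example A gives the lower bound 6 for reductive groups, for every $n\ge2$.

**Necessity of (Mult).** Let $A=\frac1{Nx}\,\mathrm{Id}$. Then $H$ is the group of scalars and $G=\mu_N$. Given finitely many constructions, choose $N$ so large that zero and the nonzero weights of $H$ on them remain pairwise distinct modulo $N$. All their submodules and invariants are then constant, and (Add) holds. But the system is not reduced.

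This completes the proofs of Theorems 1 and 2. ∎

## 7. Absolute exponents without the classification

The following argument is in the spirit of Burnside's and Thompson's theorems on character values. It uses none of (GT1), (GT2) and (LS).

**Proposition 8.** *There is an absolute constant $t$ such that Proposition 4 holds with $\mathfrak s^{\otimes t}$ in place of $\mathfrak s^{\otimes3}$.*

*Proof.* Otherwise there is a counterexample $(\mathfrak s_t,\Gamma_t)$ over $\mathbb C$ for each $t$, and $\mathfrak s_t^{\otimes j}$ is good for $j\le2t$.

After passing to a subsequence, we find finite groups $F_t$ with characters $\psi_t$ having the following properties. The distribution $\nu_t$ of $|\psi_t|^2$ on $F_t$ has mean 1. Its moments converge to those of an atomless probability measure $\nu$ that is determined by its moments. There are two cases.

*Bounded rank.* We may assume that $\mathfrak s$ and $X$ are fixed. Take $F_t=\Gamma_t$ and the adjoint character $\psi$. Let $\nu$ be the distribution of $|\psi|^2$ on a maximal compact subgroup of $X$. On each connected component, $\psi$ is real-valued and analytic, with mean 0 and mean square 1. So it is nonconstant there, and $\nu$ has no atoms.

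*Unbounded rank.* We may assume that the type is a fixed classical one and that the rank tends to infinity. Take the group $F$ of Case 2 or Case 4, with its character on $Y$. The embeddings used in those cases show that, for fixed $j$ and large $t$, $M_{2j}(F_t)$ equals the corresponding moment of the classical group. By classical invariant theory, this moment is $j!$ or $(2j-1)!!$. So we take for $\nu$ the distribution of $|Z|^2$, where $Z$ is a standard complex or real Gaussian.

In both cases $\nu_t\to\nu$ weakly. The product of the nonzero numbers $|\psi_t(g)|^2$, over $g\in F_t$, is a positive Galois-invariant algebraic integer. It is therefore at least 1, so $\int_{y>0}\log y\,d\nu_t\ge0$. With $\Phi(y)=y-1-\log y\ge0$, we get
$$\int_{y>0}\Phi\,d\nu_t\le\nu_t(\{0\})\longrightarrow0 .$$
The function $\min(\Phi,1)$ extends continuously to $[0,\infty)$, and its $\nu$-integral must be zero. It vanishes only at $y=1$. So $\nu$ is a point mass, a contradiction. ∎

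Using Proposition 8 in Sections 3–5 proves the equivalences of Theorem 1 and the upper bound of Theorem 2 with $3$, $6$, $d(n)$ replaced by $t$, $2t$, $\max(2t,n-1)$. In particular, the optimal degree is $n-1$ for all large $n$, independently of the classification.
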